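\documentclass[reqno,a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Strat}{Strat}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
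\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\textup{(\alph*)}},ref={(\alph*)}}

\title[Exactness of the regular singular homotopy sequence]{Exactness of the homotopy sequence for regular singular stratified bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a surjective morphism of smooth varieties in positive characteristic with geometrically integral generic fiber. We prove that the homotopy sequence of the group schemes classifying regular singular stratified bundles is exact if and only if the homotopy sequence of tame fundamental groups is exact. For a general fiber this needs no hypothesis on compactifications. It holds for every fiber if $f$ is proper and separable, or the complement of a relative strict normal crossings divisor in a smooth proper morphism. This replaces the projectivity and log smoothness assumptions of Battiston and Kindler by a necessary and sufficient condition.
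\end{abstract}
\maketitle

\section{Introduction}

For a proper separable morphism $f:Y\to X$ with geometrically connected fibers, Grothendieck \cite[X, 1.4]{SGA1} established the exact sequence
\[\pi_1(Y_x,y)\to\pi_1(Y,y)\to\pi_1(X,x)\to 1.\]
The purpose of this article is to determine when its analogue for regular singular stratified bundles is exact.

Let $k$ be an algebraically closed field of characteristic $p>0$. We write $\Pi$ for the affine $k$-group scheme classifying stratified bundles and $\Pi^{\rs}$ for its quotient classifying the regular singular ones. The maximal profinite quotient of $\Pi^{\rs}$ is the tame fundamental group $\pi_1^t$. A morphism $f:Y\to X$ of smooth varieties and a point $y$ of a connected fiber $Y_x$ give two complexes
\begin{gather}
\Pi(Y_x,y)\to\Pi^{\rs}(Y,y)\to\Pi^{\rs}(X,x)\to 1,\label{eq:rs}\\
\pi_1(Y_x,y)\to\pi_1^t(Y,y)\to\pi_1^t(X,x)\to 1.\label{eq:tame}
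\end{gather}
If $Y_x$ is smooth, the first arrows factor through $\Pi^{\rs}(Y_x,y)$ and $\pi_1^t(Y_x,y)$, so these groups may be used instead. The closest earlier results are the following.
\begin{itemize}
\item Dos Santos \cite{dS15} proved the homotopy exact sequence for $\Pi$ when $f$ is smooth and projective. Langer \cite{Lan} proved surjectivity of $\Pi(Y)\to\Pi(X)$ for proper surjections with connected fibers. For surjections from a normal onto a smooth projective variety, he also showed that surjectivity and bijectivity pass from $\pi_1$ to $\Pi$.
\item Hoshi \cite{Hos} proved a homotopy exact sequence of log fundamental groups for proper log smooth morphisms, whose fibers may have a boundary; see also \cite{Tal}.
\item Battiston and Kindler \cite{BK} proved that \eqref{eq:rs} is exact if $f$ is smooth and projective, $X$ has a good compactification $\overline X$, and $f$ extends to a log smooth morphism $\overline Y\to\overline X$ whose image contains all points of codimension $1$. An example of Raynaud \cite[\S4]{BK} shows that some condition at infinity is needed. For non-proper fibers, Battiston \cite{Bat} proved the K\"unneth formula for $\Pi^{\rs}$ and a base change theorem for horizontal sections.
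\end{itemize}

Our main result is the following.

\begin{MainTheorem}[see Theorem \ref{thm:main}]
Let $f:Y\to X$ be a surjective morphism of smooth $k$-varieties with geometrically integral generic fiber. There is a dense open subset $X^\circ\subset X$ such that for all $x\in X^\circ(k)$ and $y\in Y_x(k)$:
\begin{enumerate}[label={\textup{(\roman*)}}]
\item the image of $\Pi(Y_x,y)$ in $\Pi^{\rs}(Y,y)$ is normal, and the morphism $\Pi^{\rs}(Y,y)\to\Pi^{\rs}(X,x)$ is faithfully flat;
\item the sequence \eqref{eq:rs} is exact if and only if \eqref{eq:tame} is exact.
\end{enumerate}
One can take $X^\circ=X$ if $f$ is proper and separable, or if $f$ is the complement of a relative strict normal crossings divisor in a smooth proper morphism.
\end{MainTheorem}

Thus exactness of \eqref{eq:rs} is a question about finite coverings. The theorem of \cite{BK} follows, as does its extension to fibers with boundary (Corollary \ref{cor:exact}). For fixed partial compactifications we give a local condition that is equivalent to exactness over all open subsets of the base (Theorem \ref{thm:partial}). It is strictly weaker than log smoothness (Example \ref{ex:alpha}). We do not know whether (ii) also holds for the connected fibers outside $X^\circ$.

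The proof of (ii) approximates a stratified bundle by Frobenius periodic ones over finite fields. This idea is due to Esnault and Mehta \cite{EM}, and it is also used in \cite{Lan}. Our task is to keep control of the ramification during the approximation.

Section \ref{sec:rs} describes regular singularity in terms of Frobenius, and Section \ref{sec:inertia} studies the action of inertia groups. The approximation is carried out in Section \ref{sec:approx}. In Section \ref{sec:fiber} we identify the image of $\Pi(Y_x,y)$, by an argument independent of \cite{dS15}. Section \ref{sec:homotopy} contains the proof of the Main Theorem and its consequences.

\section{Regular singular stratified bundles}\label{sec:rs}

Varieties are integral and separated. We write $F$ for the absolute Frobenius, which acts on matrices entrywise.

\begin{Definition}\leavevmode
\begin{enumerate}
\item A \emph{stratified bundle} on a connected $k$-scheme $X$ of finite type is a sequence $E=(E_n)_{n\ge0}$ of vector bundles with $p$-linear maps $\phi:E_{n+1}\to E_n$ inducing isomorphisms $F^*E_{n+1}\cong E_n$. These form a Tannakian category $\Strat(X)$ \cite{dS07,LZ}, with group scheme $\Pi(X,x)$. For smooth $X$, such an $E$ is the same as a $\mathscr D_{X/k}$-module structure on $E_0$ \cite[Thm.~1.3]{Gie}.
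\item A \emph{good partial compactification} $(X,\overline X)$ is a smooth variety $\overline X$ containing $X$ as the complement of a strict normal crossings divisor $D$. It is a \emph{good compactification} if $\overline X$ is proper. We call $E$ \emph{$(X,\overline X)$-regular singular} if $E_0$ extends to a torsion-free $\cO$-coherent $\mathscr D_{\overline X/k}(\log D)$-module. We call $E$ \emph{regular singular} if this holds for all $(X,\overline X)$. The corresponding group schemes are $\Pi^{\rs}((X,\overline X),x)$ and $\Pi^{\rs}(X,x)$.
\end{enumerate}
\end{Definition}

We use the following facts about stratified bundles on smooth varieties.
\begin{enumerate}[label={(F\arabic*)},ref={(F\arabic*)}]
\item\label{F1} Monodromy groups are smooth \cite{dS07}. Restriction to a dense open subset is fully faithful and preserves monodromy groups. It is an equivalence if the complement has codimension $\ge2$ \cite[Lemma~2.5]{Kin1}.
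\item\label{F2} Regular singularity is preserved by pullback along any morphism of smooth varieties \cite[Thm.~1.3]{Kin2}. The same holds for $(X,\overline X)$-regular singularity and morphisms of good partial compactifications \cite[\S4]{Kin1}. On a variety with a good compactification, regular singularity can be tested on that compactification \cite[Prop.~7.5]{Kin1}.
\item\label{F3} Stratified bundles with finite monodromy correspond to continuous $k$-representations of $\pi_1$. The regular singular ones correspond to those of $\pi_1^t$ \cite[Thm.~1.1]{Kin1}. Here a covering is \emph{tame} if it is tamely ramified at all divisorial valuations \cite{KS}.
\item\label{F4} An $(X,\overline X)$-regular singular bundle has a locally free logarithmic extension whose exponents lie in any prescribed set of representatives of $\Z_p/\Z$ \cite[Thm.~5.2]{Kin1}.
\end{enumerate}

Let $L$ be a function field over $k$, and $w$ a divisorial valuation of $L$, with ring $\cO_w$ and uniformizer $t$. A \emph{stratified module} over $L$ is the generic fiber of a stratified bundle on some smooth model of $L$. Let $E$ be one, of rank $r$.

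\begin{Definition}
An $\cO_w$-lattice $\Lambda\subset E_0$ is \emph{logarithmic} if, for every $n$, it is generated by elements $t^a\phi^n(b)$ with $a\in\Z$ and $b\in E_n$. It is \emph{regular} if one can always take $a=0$. We say that $E$ is \emph{regular singular}, resp.\ \emph{regular}, \emph{at $w$} if it has a logarithmic, resp.\ regular, lattice.
\end{Definition}

These are the usual notions. Indeed, choose coordinates $\mathbf t=(t,t_2,\dots,t_d)$ at $w$ with $t_2,\dots,t_d$ units. Then
\begin{equation}\label{eq:decomp}
E_0=\bigoplus_{a\in[0,p^n)^d}\mathbf t^a\phi^n(E_n),
\end{equation}
and the projectors span the same $k$-vector space as the operators $\mathbf t^a\partial^{(a)}$ with $a\in[0,p^n)^d$. So a lattice is logarithmic if and only if it is stable under the logarithmic differential operators. It is regular if and only if it is stable under all differential operators, and there is at most one such lattice by \ref{F1}.

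A stratified module over $k(X)$ extends to $X$ if and only if it is regular at all prime divisors of $X$. A stratified bundle on $X$ is $(X,\overline X)$-regular singular if and only if it is regular singular at each boundary component \cite[Prop.~4.3]{Kin1}. It is regular singular if and only if it is so at every divisorial valuation of $k(X)$.

We now express regular singularity by conditions involving only two consecutive $E_n$. For a total preorder $\preceq$ on $\{1,\dots,r\}$, let $\cP(\preceq)$ be the group of $g\in\GL_r(\cO_w)$ with $w(g_{ij})>0$ whenever $i\succ j$. Bases are written as row vectors. For $c\in\Z^r$, let $t^c$ be the diagonal matrix with entries $t^{c_i}$.

\begin{Definition}
A \emph{frame} of $E$ at $w$ consists of bases $b_n$ of $E_n$, total preorders $\preceq_n$, and vectors $c_n\in\{0,\dots,p-1\}^r$, such that for all $n\geq 0$
\begin{equation}\label{eq:frame}
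\begin{gathered}
\phi(b_{n+1})\,t^{c_n}\in b_n\,\cP(\preceq_n),\\
i\preceq_{n+1}j\iff c_{n,i}<c_{n,j},\ \text{ or }\ c_{n,i}=c_{n,j}\text{ and }i\preceq_n j.
\end{gathered}
\end{equation}
We put $a_n=\sum_{m<n}p^mc_m\in[0,p^n)^r$.
\end{Definition}

\begin{Lemma}\label{lem:frame}\leavevmode
\begin{enumerate}
\item For any frame, $\phi^n(b_n)t^{a_n}$ is a basis of the lattice spanned by $b_0$. So this lattice is logarithmic, and it is regular if all $c_n$ vanish.
\item Every logarithmic lattice $\Lambda$ arises from a frame in which each $b_{n+1,j}$ is one of the components $m_{j,c}$ of $b_{n,j}=\sum_{c\in[0,p)^d}\mathbf t^c\phi(m_{j,c})$. If $\Lambda$ is regular, all $c_n$ vanish.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $g\in\cP(\preceq_1)$. The $(i,j)$ entry of $t^{-c_0}F(g)t^{c_0}$ has valuation $pw(g_{ij})-c_{0,i}+c_{0,j}$. If $i\succ_1j$, this is positive. Otherwise $c_{0,i}\le c_{0,j}$, with strict inequality if $i\succ_0j$. Hence $t^{-c_0}F(g)t^{c_0}\in\cP(\preceq_0)$. Induction on $n$, applied to the frame shifted by one step, now gives $\phi^n(b_n)t^{a_n}\in b_0\cP(\preceq_0)$.

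(b) Start with any basis $b_0$ of $\Lambda$, and suppose that $\phi^n(b_n)t^{a_n}$ is a basis of $\Lambda$. The summands of
\[t^{a_{n,j}}\phi^n(b_{n,j})=\sum_c t^{a_{n,j}}\mathbf t^{p^nc}\phi^{n+1}(m_{j,c})\]
are its components for \eqref{eq:decomp} at level $n+1$, so they lie in $\Lambda$. By multilinearity of the determinant, we can choose one summand for each $j$, with index $c(j)$, so as to get a basis of $\Lambda$. Put $b_{n+1,j}=m_{j,c(j)}$, and let $c_{n,j}$ be the first entry of $c(j)$. Then $\phi^{n+1}(b_{n+1})t^{a_{n+1}}$ is a basis of $\Lambda$. If $\Lambda$ is regular, then $\phi^{n+1}(m_{j,c})\in\Lambda$, which forces $c_{n,j}=0$.

Let $i\preceq_nj$ mean $a_{n,i}\le a_{n,j}$, and write $\phi(b_{n+1})t^{c_n}=b_n\Psi$. Our two bases of $\Lambda$ differ by the matrix $t^{-a_n}F^n(\Psi)t^{a_n}$. So $\det\Psi$ is a unit, and $p^nw(\Psi_{ij})\ge a_{n,i}-a_{n,j}>-p^n$. This gives $\Psi\in\cP(\preceq_n)$.
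\end{proof}

The limits $\alpha_j=\lim_n a_{n,j}\in\Z_p$ are the exponents of $\Lambda$.

\begin{Lemma}\label{lem:fields}
Let $L'/L$ be an extension of function fields, and $w'$ a divisorial valuation of $L'$ above $w$.
\begin{enumerate}
\item If $\Lambda$ is a logarithmic (resp.\ regular) lattice at $w$, then $\cO_{w'}\Lambda$ is one at $w'$.
\item Let $L'/L$ be finite, and either purely inseparable or tame (resp.\ unramified) at $w'$. If $E$ is regular singular (resp.\ regular) at $w'$, then it is so at $w$.
\item If $E$ is regular singular (resp.\ regular) at $w'$, then it is so at some valuation above $w$ of some finite extension of $L$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is clear from the definition.

(b) In the tame (resp.\ unramified) case, logarithmic (resp.\ all) differential operators of $\cO_w$ extend to operators of the same kind on $\cO_{w'}$. So we may intersect a lattice at $w'$ with $E_0$. Now let $L'^{p^m}\subset L$, and take a frame at $w'$. By Lemma \ref{lem:frame}, $b_m$ spans a logarithmic (resp.\ regular) lattice of $(E_{m+n}\otimes L')_n$. Base change along $F^m:L'\to L$ turns this module into $E$, and preserves both kinds of lattices.

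(c) Choose a morphism $T'\to T$ of smooth models on which $w'$ and $w$ are smooth divisors $D'$ and $D$, with $D'$ the support of the preimage of $D$. Shrink them so that $E$ is defined on $T\setminus D$. Let $\xi$ be a closed point of the generic fiber of $D'\to D$. Choose a one-dimensional integral closed subscheme of $\Spec\cO_{T',\xi}$ not contained in $D'$. Its function field is finite over $L$. Pull back to its normalization and apply \ref{F2}.
\end{proof}

\section{The action of inertia groups}\label{sec:inertia}

Let $L'/L$ be a finite Galois extension, $w'$ a divisorial valuation above $w$, and $t$ a uniformizer at $w'$. Let $I$ be the inertia group and $P\subset I$ the wild inertia group. Thus $P$ is the normal $p$-Sylow subgroup of $I$, and $w'(\sigma g-g)>w'(g)$ for $\sigma\in P$ and $g\neq0$.

Let $E$ be a stratified module over $L$. We say that $\sigma\in I$ is \emph{trivial on} a lattice $\Lambda\subset E_0\otimes L'$ if $(\sigma-1)\Lambda\subset t\Lambda$. This can be tested on generators of $\Lambda$, and the elements trivial on $\Lambda$ form a subgroup.

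\begin{Lemma}\label{lem:inertia}\leavevmode
\begin{enumerate}
\item Let $E$ be regular singular at $w'$. It is regular singular at $w$ if and only if every $\sigma\in P$ is trivial on every logarithmic lattice at $w'$.
\item Let $E$ be regular at $w'$. It is regular at $w$ if and only if every $\sigma\in I$ is trivial on the regular lattice at $w'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Necessity in (b) follows from the uniqueness of regular lattices. For necessity in (a), let $\Lambda$ be a logarithmic lattice at $w'$. Take a frame $(b_n)$ at $w$, and let $\Lambda'$ be the $\cO_{w'}$-span of $b_0$. Choose $C$ with $t^C\Lambda'\subset\Lambda\subset t^{-C}\Lambda'$, and $n$ with $p^n>2C$. The lattice $\Lambda$ is generated by elements
\[\lambda=t^a\sum_jg_j^{p^n}\phi^n(b_{n,j}),\qquad g_j\in L'.\]
Suitable multiples of the $\phi^n(b_{n,j})$ form a basis of $\Lambda'$, so each summand lies in $t^{-C}\Lambda'$. Replacing $g_j$ by $\sigma g_j-g_j$ raises the valuation of the $j$-th coefficient by at least $p^n$. Therefore
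\[(t/\sigma t)^a\,\sigma\lambda-\lambda\in t^{p^n-C}\Lambda'\subset t\Lambda.\]
Since $\sigma t/t\equiv1$ modulo $t$, we get $\sigma\lambda-\lambda\in t\Lambda$.

We prove sufficiency in both cases at once. By Lemma \ref{lem:fields}(b), we may assume that the Galois group is $P$ in case (a) and $I$ in case (b). Let $e$ be the ramification index and $t_0$ a uniformizer at $w$. In case (a), $e$ is a power of $p$, so $e\Z_p$ surjects onto $\Z_p/\Z$. By \ref{F4} there is then a logarithmic lattice $\Lambda$ at $w'$ whose exponents $\alpha_j$ lie in $e\Z_p$ and do not differ by nonzero integers. In case (b), let $\Lambda$ be the regular lattice, so that all $\alpha_j=0$.

Take a frame for $\Lambda$. For large $n$, the elements $\lambda_j=t_0^{a_{n,j}/e}\phi^n(b_{n,j})$ form a basis of $\Lambda$. Writing $\sigma b_{n,j}-b_{n,j}=\sum_ig_{ij}b_{n,i}$, we get
\[\sigma\lambda_j-\lambda_j=\sum_it_0^{(a_{n,j}-a_{n,i})/e}g_{ij}^{p^n}\,\lambda_i.\]
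By hypothesis the nonzero coefficients have positive valuation, and this valuation is congruent to $\alpha_j-\alpha_i$ modulo $p^n$. As $\alpha_j-\alpha_i$ is not a positive integer, these valuations tend to infinity with $n$.

Fix $m$, and fix $\theta\in L'$ of trace $1$. For $n\gg m$, the elements
\[\sum_\sigma\sigma(\theta^{p^m}\lambda_j)=\lambda_j+\sum_\sigma\sigma(\theta)^{p^m}(\sigma\lambda_j-\lambda_j)\]
form a basis of $\Lambda$. They lie in $t_0^{a_{n,j}/e}\phi^m(E_m)\subset E_0$, so they form a basis of $\Lambda\cap E_0$. Since $m$ is arbitrary, $\Lambda\cap E_0$ is logarithmic, and it is regular in case (b).
\end{proof}

Apply this and Lemma \ref{lem:fields} to the splitting field of a module with finite monodromy. We recover the local form of \ref{F3}: such a module is regular singular (resp.\ regular) at $w$ if and only if its representation is tame (resp.\ unramified) at $w$.

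\begin{Definition}
Let $K\subset L$ be function fields, $v$ a divisorial valuation of $K$, and $\Sigma$ a set of divisorial valuations of $L$ above $v$. We say that $\Sigma$ \emph{detects wild ramification at $v$} if every finite Galois extension of the henselization $K_v^h$ that becomes tame over $L_w^h$ for all $w\in\Sigma$ is tame.
\end{Definition}

\begin{Proposition}\label{prop:detect}
The set $\Sigma$ detects wild ramification at $v$ if and only if every stratified module over $K$ that is regular singular at all $w\in\Sigma$ is regular singular at $v$.
\end{Proposition}
\begin{proof}
By Krasner's lemma, every finite Galois extension of $K_v^h$ is induced by a finite Galois extension of $K$. So sufficiency follows by considering modules with finite monodromy.

Conversely, suppose that $\Sigma$ detects wild ramification, so that $\Sigma\ne\emptyset$. Let $E$ be regular singular at all $w\in\Sigma$. By Lemma \ref{lem:fields}, there is a finite Galois extension $K'/K$ such that $E$ is regular singular at some $v'$ above $v$. Let $\Lambda$ be any logarithmic lattice at $v'$.

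Consider all composita $L'$ of $L$ and $K'$, and all valuations $w'$ of $L'$ above $v'$ and above some $w\in\Sigma$. The images of the wild inertia groups $P_{w'}$ generate a subgroup of $P_{v'}$ that is normal in the decomposition group of $v'$. Its fixed field defines a Galois extension of $K_v^h$ that becomes tame over each $L^h_w$. Hence this subgroup is all of $P_{v'}$. By Lemma \ref{lem:inertia}, $P_{w'}$ is trivial on $\cO_{w'}\Lambda$, so its image is trivial on $\Lambda$. Thus $P_{v'}$ is trivial on $\Lambda$, and Lemma \ref{lem:inertia} shows that $E$ is regular singular at $v$.
\end{proof}

We also need a criterion for coverings. Let $Z$ be a smooth variety, $D\subset Z$ a strict normal crossings divisor, and $\Gamma$ a finite group of automorphisms of $(Z,D)$. Put $K'=k(Z)$ and $K=K'^\Gamma$. For a finite group $G$, call a $G$-torsor $\cV$ over $K$ \emph{admissible} if $\cV_{K'}$ extends to an \'etale covering of $Z\setminus D$ that is tame along $D$.

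For admissible $\cV$, let $W\to Z$ be the normalization of $Z$ in $\cV_{K'}$. It carries commuting actions of $\Gamma$ and $G$. Let $S_i\subset Z$ be the locus of points lying on exactly $i$ components of $D$. By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, $(W|_{S_i})_{\red}\to S_i$ is finite \'etale, and the stabilizers in $G$ of geometric points of $W$ have order prime to $p$.

\begin{Lemma}\label{lem:fibers}
Let $\cV$ be admissible, and let $w$ be a divisorial valuation of a function field $L\supset K$. Let $w'$ be an extension of $w$ to a compositum $LK'$, with inertia groups $P\subset I\subset\Gamma$, and assume that $w'$ has a center $z$ on $Z$.
\begin{enumerate}
\item The torsor $\cV$ is tame at $w$ if and only if $P$ acts trivially on the set of points of the geometric fiber $W_{\bar z}$.
\item Let $L=K$, and let $w'$ be a component of $D$. Then $\cV$ is unramified at $w$ if and only if $W_{\bar z}$ has $|G|$ points and $I$ fixes all of them.
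\end{enumerate}
\end{Lemma}
\begin{proof}
Extend $w'$ to an algebraic closure $\overline L$. The absolute inertia groups $\widetilde P\subset\widetilde I$ of $L$ surject onto $P\subset I$. Specialization gives a $G$-equivariant surjection
\[\operatorname{sp}:\cV(\overline L)\to W_{\bar z},\]
where the source is the fiber of $W$ over the given point of $Z(\overline L)$. Since $\widetilde I$ acts trivially on the residue field, $\operatorname{sp}$ takes the action of $\tilde\sigma\in\widetilde I$ to that of its image $\sigma\in I$, up to inversion. Write $\tilde\sigma a=ag$ with $a\in\cV(\overline L)$ and $g\in G$. Then $\sigma$ fixes $\operatorname{sp}(a)$ if and only if $g$ does.

For $\tilde\sigma\in\widetilde P$, the order of $g$ is a power of $p$, so this happens if and only if $g=1$. This proves (a). If $W_{\bar z}$ has $|G|$ points, the stabilizers are trivial, and the same conclusion holds for all $\tilde\sigma\in\widetilde I$. In the situation of (b), $W_{\bar z}$ does have $|G|$ points when $\cV$ is unramified at $w$. This proves (b).
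\end{proof}

\begin{Corollary}\label{cor:finite}
Let $Z$ be proper, and let $L\supset K$ be a function field. There is a finite set of divisorial valuations of $L$ such that every admissible torsor that is tame at these is tame at all divisorial valuations of $L$.
\end{Corollary}
\begin{proof}
The condition in Lemma \ref{lem:fibers}(a) depends only on $P$ and on the connected component of $Z^P\cap S_i$ containing $z$. There are finitely many such pairs. Choose one valuation for each pair that occurs.
\end{proof}

\section{Approximation by finite coverings}\label{sec:approx}

We use Hrushovski's theorem \cite{Hru} in the form of \cite[Thm.~0.1]{Var}. Let $c_1,c_2:C\to V$ be dominant morphisms of irreducible schemes of finite type over $\overline\F_p$, with $V$ defined over a finite field. Then $c_2(\gamma)=\mathrm{Fr}_q(c_1(\gamma))$ for some $\gamma\in C(\overline\F_p)$ and some power $q$ of $p$. The reduction of the next lemma to this theorem follows the method of maximal trains of Ovchinnikov, Pogudin and Scanlon \cite[\S6]{OPS}.

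\begin{Lemma}\label{lem:closing}
Let $Q$ be a scheme of finite type over $\F_p$, and let $\mathcal R\subset Q\times Q$ be constructible. Suppose that there is an infinite sequence in $Q(k)$ whose consecutive pairs lie in $\mathcal R$. Then there is a periodic sequence in $Q(\overline\F_p)$ with the same property.
\end{Lemma}
\begin{proof}
Work over $\overline\F_p$. Let $\mathcal R_m\subset Q^{m+1}$ be the constructible set of tuples whose consecutive pairs lie in $\mathcal R$. Call its scheme-theoretic points \emph{paths} of length $m$, and their images in $Q$ \emph{vertices}. The dimension of a vertex is that of its closure.

Let $d$ be maximal such that there are arbitrarily long paths with all vertices of dimension $\ge d$. For some $m$, every path of length $m$ has a vertex of dimension $\le d$. Let $S$ be the finite set of vertices of the maximal points of $\mathcal R_m$. A path of length $m$ with all vertices of dimension $\ge d$ is a specialization of a maximal one. The two share any vertex of the latter of dimension $\le d$, so the path meets $S$.

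It follows that some path of positive length $l$ starts and ends at the same vertex $\xi$. This path is the generic point of an irreducible locally closed $C\subset\mathcal R_l$, which dominates $\overline{\{\xi\}}$ under both end projections. Hrushovski's theorem gives an $\overline\F_p$-valued path from a point $a$ to $\mathrm{Fr}_q(a)$. As $\mathcal R$ is defined over $\F_p$, we can concatenate the Frobenius translates of this path, and they close up.
\end{proof}

\begin{Theorem}\label{thm:approx}
Let $(Z,D,\Gamma)$ and $K\subset K'$ be as in Section \ref{sec:inertia}, with $Z$ projective. Let $U'\subset Z\setminus D$ be a dense $\Gamma$-stable affine open subset on which $\Gamma$ acts freely, and assume that $U=U'/\Gamma$ has \'etale coordinates. Let $E$ be a stratified bundle on $U$ whose pullback extends to a regular singular bundle on $Z\setminus D$.

Let $\Sigma$ be a finite family of divisorial valuations $w$ of function fields $L_w\supset K$, at each of which $E$ is regular singular. Let $v'$ be a divisorial valuation of $K'$, with restriction $v$ to $K$. Assume that either
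\begin{enumerate}[label={\textup{(\Roman*)}}]
\item $E$ is not regular singular at $v$, or
\item $E$ is regular at $v'$ but not at $v$.
\end{enumerate}
Then there is a torsor $\cV\to U$ under a finite group such that:
\begin{enumerate}
\item $\cV$ is admissible;
\item $\cV$ is tame at every $w\in\Sigma$, and unramified at those where $E$ is regular;
\item $\cV$ is wildly ramified at $v$ in case \textup{(I)}, and ramified at $v$ in case \textup{(II)}.
\end{enumerate}
\end{Theorem}
\begin{proof}
Add to $\Sigma$ the set $\Delta$ of prime divisors of $Z$ lying outside $U'$. For each $w\in\Sigma$, choose a logarithmic lattice, regular if possible. Then add one further member $v'$ to $\Sigma$, with a lattice chosen by Lemma \ref{lem:inertia}. In case (I), this is a logarithmic lattice on which some element $\sigma$ of the wild inertia group is not trivial. In case (II), it is the regular lattice, on which some element $\sigma$ of the inertia group is not trivial. Choose frames for all these lattices as in Lemma \ref{lem:frame}(b).

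Steps 1 and 2 below show that these data are bounded. They use the contraction of poles under $p^{-1}$-linear maps, as in \cite{And}.

\smallskip
\emph{Step 1: the bundles $E_n$.} Write $U=\Spec B$, and regard the $E_n$ as $B$-modules. For $u\in\Delta$, let $\Lambda_{u,n}\subset E_n\otimes K'$ be spanned by the $n$-th basis of the frame at $u$. By \eqref{eq:frame},
\begin{equation}\label{eq:distance}
t^pF^*\Lambda_{u,n+1}\subset\Lambda_{u,n}\subset F^*\Lambda_{u,n+1}.
\end{equation}
For $m\in E_n$, let $\deg m$ be the maximum over $u\in\Delta$ of the pole order of $m$ with respect to $\Lambda_{u,n}$. Define $\deg$ on $E_n^\vee$ using the dual lattices, and on $B$ using the rings $\cO_u$. Since $Z$ is proper, the space $B_{\le l}$ of functions of degree $\le l$ is finite-dimensional.

Let $\mathbf x$ be \'etale coordinates on $U$. For $g\in K'$, write $g=\sum_c\mathbf x^c\kappa_c(g)^p$, where $c$ runs through the multi-indices with entries in $[0,p)$. As $\cO_u$ is finite over $\cO_u^p$, the quantity $p\,u(\kappa_cg)-u(g)$ is bounded below. Together with \eqref{eq:distance}, this gives a constant $C>0$, independent of $n$, such that the components of $m=\sum_c\mathbf x^c\phi(m_c)$ satisfy
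\[\deg m_c\le(\deg m+C)/p\]
for all $m$ in $E_n$ or $E_n^\vee$. We may also assume that $\deg\kappa_0(\mathbf x^{c+c'})\le C$ for all $c,c'$.

Suppose that $\id_{E_n}=\sum_im_i\otimes m_i^\vee$, with all degrees $\le l$. We have $\id_{E_n}=\phi(\id_{E_{n+1}})$, so taking the component of index $0$ gives
\[\id_{E_{n+1}}=\sum_{i,c,c'}\kappa_0(\mathbf x^{c+c'})\,m_{i,c}\otimes m^\vee_{i,c'}.\]
If $l\ge3C$, all degrees are again $\le l$. So for one large $l$ and all $n$, the identity lies in the image of $S_n\otimes_kS_n^\vee$. Here $S_n\subset E_n$ and $S_n^\vee\subset E_n^\vee$ are the $k$-spaces of elements of degree $\le l$.

In particular, $S_n^\vee$ generates $E_n^\vee$. Pairing with $r$ generically independent elements of $S_n^\vee$ embeds $S_n$ into $(B_{\le2l})^r$. So the identity is a sum of $\nu=r\dim B_{\le2l}$ such tensors. They define maps $\iota_n:E_n\to B^\nu$ and $\rho_n:B^\nu\to E_n$ with $\rho_n\iota_n=\id$. Identify $F^*E_{n+1}$ with $E_n$, and put
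\[\epsilon_n=\iota_n\rho_n,\qquad\Theta_n=\iota_nF^*(\rho_{n+1}),\qquad\Theta_n'=F^*(\iota_{n+1})\rho_n.\]
By \eqref{eq:distance}, the entries of these matrices lie in a finite-dimensional subspace $B_0\subset B$ independent of $n$. They satisfy
\begin{equation}\label{eq:matrices}
\epsilon_n^2=\epsilon_n,\qquad\Theta_n\Theta'_n=\epsilon_n,\qquad\Theta'_n\Theta_n=F(\epsilon_{n+1}).
\end{equation}
Conversely, any matrices satisfying \eqref{eq:matrices} define a stratified bundle, with $E_n=\operatorname{im}\epsilon_n$ and $\phi(m)=\Theta_nF(m)$.

\smallskip
\emph{Step 2: the frames.} Fix $w\in\Sigma$, and let $\beta_n=\iota_n(b_n)$, a $\nu\times r$ matrix over $L_w$. Let $\kappa_c:L_w\to L_w$ now denote the component maps for the coordinates $\mathbf t$ at $w$. By Lemma \ref{lem:frame}(b), each entry of $\beta_{n+1}$ is obtained by applying some $\kappa_c$ to an entry of $\Theta'_n\beta_n$.

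On a normal projective model of $L_w$, choose an effective Cartier divisor $D_1$ with $B_0\subset H^0(\cO(D_1))$. By coherence, there is an effective Cartier divisor $D_2$ with $\kappa_c(F_*\cO(D_1))\subset\cO(D_2)$ for all $c$. We may assume that $V_w=H^0(\cO(2D_2))$ contains the entries of $\beta_0$. Then
\[\kappa_c(B_0V_w)\subset\kappa_cH^0(\cO(D_1+pD_2))\subset V_w.\]
So all $\beta_n$ have entries in the finite-dimensional space $V_w$.

For $w=v'$, write $\sigma(\beta_n)=\beta_n\Xi_n$. We claim that for every $n$,
\begin{equation}\label{eq:negative}
\Xi_n\notin1+tM_r(\cO_{v'}).
\end{equation}
The matrix of $\sigma$ in the basis $\phi^n(b_n)t^{a_n}$ is $t^{-a_n}F^n(\Xi_n)t^{a_n}(\sigma t/t)^{a_n}$. In case (I) we have $\sigma t/t\equiv1$ modulo $t$ and $0\le a_{n,j}<p^n$, and in case (II) we have $a_n=0$. So if \eqref{eq:negative} failed, this matrix would be congruent to $1$ modulo $t$. That contradicts the choice of $\sigma$.

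\smallskip
\emph{Step 3: a periodic solution.} A \emph{state} is a tuple $(\epsilon,(\beta_w,\preceq_w)_{w\in\Sigma})$ of the following kind. The matrix $\epsilon$ is an idempotent of rank $r$ with entries in $B_0$. Each $\beta_w$ is a basis of $\operatorname{im}\epsilon\otimes L_w$ with entries in $V_w$, each $\preceq_w$ is a total preorder, and $\beta_{v'}$ satisfies \eqref{eq:negative}.

An ordered pair of states is \emph{linked} if there are matrices $\Theta,\Theta'$ with entries in $B_0$, and vectors $c_w$, satisfying \eqref{eq:matrices} and \eqref{eq:frame}. Here we require $c_w=0$ whenever the chosen lattice at $w$ is regular. Steps 1 and 2 provide an infinite sequence of linked states.

For each $w\in\Sigma\cup\{v\}$, choose a smooth affine model $T_w$ on which $w$ is a smooth divisor $\{t=0\}$ whose complement maps to $U$. For $w\in\Sigma$, arrange that $V_w\subset\cO(T_w)[1/t]$. Also choose an extension $w'$ of $w$ to a compositum with $K'$, with inertia group $I_w$; for $w=v$ take $v'$. Choose a smooth affine model $T'_w$ with an action of $I_w$, on which $w'$ is a smooth divisor $D'_w$ fixed pointwise by $I_w$. After shrinking, $T'_w/I_w\to T_w$ is \'etale, and $T'_w\setminus D'_w$ maps to $U'$. We may take $T_{v'}=T'_v$.

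Spread out all these data over a smooth $\F_p$-subalgebra $A\subset k$. We do this so that the properties just listed and those of $(Z,D,\Gamma,U')$ hold in all geometric fibers, and so that all the varieties and prime divisors involved have geometrically integral fibers.

By Cramer's rule, the conditions on states and links are Boolean combinations of conditions $g=0$ and $w(g)\ge m$. Here $g$ is a polynomial in the entries of the matrices and of their $\sigma$-transforms. It lies in a fixed finite-dimensional subspace of $B$ or of $\cO(T_w)[1/t]$, so only finitely many $m$ matter. Choose bases of these subspaces. In the second case, use elements $t^mh$ such that the $h$ belonging to each $m$ are linearly independent modulo $t$. After enlarging $A$, these independences hold in all geometric fibers.

Each condition now says that certain polynomials over $A$ in the coordinates of the entries vanish, and it has the same meaning in every geometric fiber. By Chevalley's theorem, the linked pairs of states form a constructible subset of $Q\times_AQ\subset Q\times Q$, where $Q$ is a finite disjoint union of affine spaces over $A$.

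Lemma \ref{lem:closing} gives a point $s:A\to\overline\F_p$ and a periodic sequence of linked states over $s$. These define a stratified bundle $E^s$ on $U_s$ that is periodic, say of period $m$. By Lang's theorem, the bases of $E^s_0$ fixed by $\phi^m$ form an \'etale torsor $\cV_s\to U_s$ under $G=\GL_r(\F_{p^m})$ (cf.\ \cite{LS}). The bundle $E^s$ is associated with $\cV_s$ by the standard representation, which is faithful.

By Lemma \ref{lem:frame}(a), $E^s$ is regular singular at $w_s$ for each $w\in\Sigma$, and regular there if the chosen lattice was regular. By \eqref{eq:negative} and Lemma \ref{lem:inertia}, it is not regular singular at $v_s$ in case (I), and not regular at $v_s$ in case (II). So $\cV_s$ satisfies (b) and (c) over $s$. Since $\Sigma$ contains $\Delta$, purity of the branch locus shows that it also satisfies (a).

\smallskip
\emph{Step 4: lifting.} Let $\tilde A$ be the strict henselization of $A$ at $s$, and embed it into $k$ over $A$. By Grothendieck's theorem \cite[XIII, 2.10]{SGA1}, restriction to the closed fiber is an equivalence between coverings of $(Z\setminus D)_{\tilde A}$ and of $(Z\setminus D)_s$ that are tame along $D$. So the $\Gamma$-equivariant $G$-torsor on $(Z\setminus D)_s$ defined by $\cV_s$ lifts to $\tilde A$. Over $U'$ it descends to a $G$-torsor on $U_{\tilde A}$. Let $\cV$ be its base change to $k$. Then (a) holds.

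Let $w\in\Sigma\cup\{v\}$. The pullback of the lifted torsor to $(T'_w\setminus D'_w)_{\tilde A}$ is tame along $D'_w$, because over $k$ it is the pullback of a tame covering of $Z\setminus D$. Let $W$ be the normalization of the regular scheme $(T'_w)_{\tilde A}$ in it. By Abhyankar's lemma, $W$ is \'etale locally a disjoint union of coverings obtained by extracting a root of order prime to $p$ of an equation of $D'_w$. So its formation commutes with passage to geometric fibers, and $(W|_{D'_w})_{\red}$ is finite \'etale over the connected scheme $(D'_w)_{\tilde A}$.

The degree of this covering, and the subgroup of $I_w$ acting trivially on it, are therefore the same over $s$ and over $k$. Apply Lemma \ref{lem:fibers} to $(T'_w,D'_w,I_w)$. It shows that $\cV$ is tame, resp.\ unramified, at $w$ if and only if $\cV_s$ is so at $w_s$. This proves (b) and (c).
\end{proof}

We recall de Jong's theorem \cite[Thm.~7.3]{dJ}. Let a finite group $\Gamma_0$ act faithfully on a variety $V$ over an algebraically closed field. Then there are a smooth projective variety $Z$ with a strict normal crossings divisor $D$, a finite group $\Gamma\twoheadrightarrow\Gamma_0$ of automorphisms of $(Z,D)$, and an equivariant alteration $Z\setminus D\to V$, such that the extension of the fields of invariant rational functions is purely inseparable.

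\begin{Theorem}\label{thm:reflect}
Let $f:Y\to X$ be a surjective morphism of smooth varieties. Suppose that there is a stratified module $M$ over $k(X)$ whose pullback extends to a regular singular bundle on $Y$, but which does not itself extend to a regular singular bundle on $X$. Then there is such a module with finite monodromy.
\end{Theorem}
\begin{proof}
There is a divisorial valuation $v$ of $k(X)$ such that either $M$ is not regular singular at $v$, or $v$ is a prime divisor of $X$ at which $M$ is not regular. Let $K_1/k(X)$ be a finite normal extension containing the residue field of a closed point of the generic fiber of $f$. By \ref{F2}, $M$ is regular singular at all divisorial valuations of $K_1$. In the second case, some prime divisor of $Y$ lies above $v$, because $f$ is surjective. By Lemma \ref{lem:fields}(c), we can then enlarge $K_1$ so that $M$ is regular at the valuations of $K_1$ above $v$.

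Let $M$ be defined on the dense open subset $X_1\subset X$. Apply de Jong's theorem to the normalization of $X_1$ in $K_1$, with the group $\Aut(K_1/k(X))$. We obtain $(Z,D,\Gamma)$ such that $M$ is a regular singular bundle on $Z\setminus D$, and $K=k(Z)^\Gamma$ is purely inseparable over $k(X)$. Choose $U'$ as in Theorem \ref{thm:approx}, so small that $U=U'/\Gamma$ maps to an open subset $X_0\subset X_1$ by a finite universal homeomorphism.

Let $L$ be the compositum of $k(Y)$ and $K$. Let $\Sigma$ consist of the valuations of $L$ given by Corollary \ref{cor:finite}, and those above the prime divisors of $Y$ lying outside $f^{-1}(X_0)$. Then $M$ is regular singular at the former and regular at the latter. By Lemma \ref{lem:fields}(b), the extension of $v$ to $K$ satisfies (I) or (II). Let $\cV\to U$ be given by Theorem \ref{thm:approx}.

Purely inseparable extensions change neither \'etale coverings nor inertia groups. So $\cV$ comes from a torsor on $X_0$, which by (c) does not extend to a tame covering of $X$. By (b) and purity, its pullback extends to an \'etale covering of $Y$. This covering is tame by (a), (b) and Corollary \ref{cor:finite}. A faithful representation of the group of $\cV$ gives the required module.
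\end{proof}

\section{The image of the fundamental group of a fiber}\label{sec:fiber}

From now on, $f:Y\to X$ is a surjective morphism of smooth varieties with geometrically integral generic fiber. Put $K=k(X)$ and $L=k(Y)$. Let $Y^{\sm}$ be the smooth locus of $f$, and let $X^{\sm}=f(Y^{\sm})$, a dense open subset of $X$.

\begin{Definition}\label{def:well}
We say that $f$ is \emph{well compactified} at $x\in X^{\sm}(k)$ if, after replacing $X$ by a neighborhood of $x$, there is a variety $Y^c\supset Y$, proper over $X$, with the following properties. The morphism $Y^c\to X$ is smooth at all points of $D=Y^c\setminus Y$, and $D$ is a relative strict normal crossings divisor, possibly empty.
\end{Definition}

This is an open condition on $x$. It implies that $Y_x$ is connected, since $Y^c_x$ is connected by Zariski's theorem and $D_x$ is a divisor in its smooth locus.

Let $E$ be a stratified bundle on $Y$, with monodromy group $G$ at $y\in Y^{\sm}(k)$. The fiber powers $Y^{(i)}$ of $Y^{\sm}$ over $X$ are smooth, and they are connected because the generic fiber is geometrically integral. Let $G_2\subset G\times G$ be the monodromy group of $p_1^*E\oplus p_2^*E$ on $Y^{(2)}$ at $(y,y)$. Restriction to the diagonal shows that $G_2$ contains the diagonal of $G\times G$. Hence
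\[N=\{g\in G\mid(1,g)\in G_2\}\]
is a normal subgroup scheme of $G$, and $G_2\cong G\times N$ as schemes. By \ref{F1}, $N$ is smooth, and it does not change when $X$ is shrunk.

\begin{Lemma}\label{lem:descent}
An object of $\langle E\rangle_\otimes$ is, over $f^{-1}(X^{\sm})$, the pullback of a stratified bundle on $X^{\sm}$ if and only if $N$ acts trivially on it. The pullback functor $\Strat(X^{\sm})\to\Strat(Y^{\sm})$ is fully faithful, and its essential image is closed under subquotients.
\end{Lemma}
\begin{proof}
The group $N$ acts trivially on $E'\in\langle E\rangle_\otimes$ if and only if the identity of $E'|_y$ extends to an isomorphism $p_1^*E'\cong p_2^*E'$. Such an isomorphism is unique and compatible with morphisms. It satisfies the cocycle condition, as can be checked at the point $(y,y,y)$ of $Y^{(3)}$. Now apply faithfully flat descent along $Y^{\sm}\to X^{\sm}$ to each $E'_n$. By \ref{F1}, the resulting isomorphism with a pullback extends from $Y^{\sm}$ to $f^{-1}(X^{\sm})$. The same argument applies to bundles defined only on $Y^{\sm}$, and gives the second assertion.
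\end{proof}

For $y\in Y(k)$, every $\ell\in E|_y$ extends uniquely to a horizontal section $\tilde\ell$ of $E_0\otimes\hat\cO_{Y,y}$. It is the limit of $\phi^n(b_n)$, where $b_n\in E_{n,y}$ is any element such that $\phi^n(b_n)$ has value $\ell$ at $y$. For $x\in X(k)$, put $R=\hat\cO_{X,x}$ and $Y_R=Y\times_X\Spec R$.

\begin{Lemma}\label{lem:lift}
Let $f$ be well compactified at $x$, and let $E$ be regular singular along $D$. Let $\mathcal L\subset E|_{Y_x}$ be a stratified subbundle of rank $1$. Then there is a coherent subsheaf $\mathcal K\subset E_0|_{Y_R}$ whose completion at each $y\in Y_x(k)$ is generated by $\tilde\ell$, where $\ell$ spans $\mathcal L|_y$.
\end{Lemma}
\begin{proof}
Let $x_1,\dots,x_d$ be coordinates at $x$, and put $R_n=R/(x_1^{p^n},\dots,x_d^{p^n})$. Let $Y_n\subset Y_n^c$ be the base changes of $Y\subset Y^c$ to $R_n$, and let $j$ denote this affine open immersion. Since $F^n$ maps $Y_n$ to $Y_x$, we obtain compatible subbundles
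\[\mathcal K_n=F^{n*}\mathcal L_n\subset E_0|_{Y_n}.\]
Let $\overline E$ be a locally free logarithmic extension of $E_0$ to $Y^c$. Let $\mathcal Q_n$ be the image of
\begin{equation}\label{eq:image}
\overline E|_{Y_n^c}\to j_*(E_0|_{Y_n}/\mathcal K_n).
\end{equation}

We claim that $\mathcal Q_n\otimes_{R_n}R_{n-1}=\mathcal Q_{n-1}$. This is clear away from $D$. Near a point of $D_x$, complete the $x_i$ to a system of coordinates in which $D$ is defined by a product of some of the new coordinates. The operators $\partial_x^{(a)}$ with $a\in[0,p^n)^d$ are then logarithmic. They preserve $\mathcal K_n$, which is generated by sections in the image of $\phi^n$. Together with $R_n$, they make \eqref{eq:image} a map of $\End_k(R_n)$-modules. Every such module is free over $R_n$. So the cokernel of \eqref{eq:image} is flat over $R_n$, and the claim follows.

By Grothendieck's existence theorem, the $\mathcal Q_n$ come from a coherent quotient of $\overline E|_{Y^c_R}$. Let $\mathcal K$ be the restriction of its kernel to $Y_R$. Modulo the $p^n$-th Frobenius power of $\mathfrak m_y$, the subbundle $\mathcal K_n$ is generated by $\tilde\ell$. This gives the asserted completion.
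\end{proof}

\begin{Theorem}\label{thm:normal}
There is a dense open subset $X^\circ\subset X^{\sm}$, containing all points at which $f$ is well compactified, with the following property. Let $x\in X^\circ(k)$ and $y\in Y_x(k)$, and let $E$ be a regular singular bundle on $Y$ with monodromy group $G$. Then $Y_x$ is connected, and the image $H$ of $\Pi(Y_x,y)$ in $G$ is normal. The representations of $G/H$ are the objects of $\langle E\rangle_\otimes$ that descend to $X^{\sm}$.

If $f$ is well compactified at $x$, it suffices that $E$ be regular singular along $D$.
\end{Theorem}
\begin{proof}
We first construct a dense open subset of $X^{\sm}$; the set $X^\circ$ will be its union with the well compactified locus. Apply de Jong's theorem to the geometric generic fiber of $Y^{\sm}\to X$, with the trivial group, and spread out. After shrinking $X$, we obtain:
\begin{itemize}
\item a finite surjection $X'\to X$ from a smooth variety;
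\item a smooth morphism $Y'\to X'$ with geometrically integral fibers, which is well compactified everywhere;
\item an alteration $\pi:Y'\to Y^{\sm}\times_XX'$, invariant under a finite group $\Gamma$ acting on $Y'$, such that $k(Y')^\Gamma$ is purely inseparable over $L\,k(X')$.
\end{itemize}
Shrinking further, we may assume that the fibers of $f$ are irreducible. We may also assume that $\pi$ is finite flat over an open subset meeting every fiber over $X'$.

Since $Y_x$ is connected, the assertion does not depend on $y\in Y_x(k)$. So we may assume that $y\in Y^{\sm}$. If $f$ is not well compactified at $x$, we also assume that $\pi$ is finite flat over $(y,x')$, for some $x'$ above $x$. Lemma \ref{lem:descent} gives $H\subset N$, and shows that it remains to prove $N\subset H$.

By Chevalley's theorem, $H$ is the stabilizer of a line $k\ell$ in a representation of $G$. Let $E'\in\langle E\rangle_\otimes$ be the corresponding object. The line defines a subbundle $\mathcal L\subset E'|_{Y_x}$. As $N$ is smooth, it suffices to show that $N(k)$ preserves $k\ell$.

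\smallskip
\emph{Step 1: the Picard--Vessiot field.} Write $\hat\cO_{Y,y}=R[[z_1,\dots,z_e]]$ with $z_i\in\cO_{Y,y}$. Put $\Omega=\Frac\hat\cO_{Y,y}$ and $\hat K=\Frac R$. Let $\mathcal A$ be the algebra of the Picard--Vessiot torsor of $E$, which corresponds to the regular representation $k[G]$. The sections $\tilde m$ give a point of this torsor over $\hat\cO_{Y,y}$, that is, a horizontal homomorphism $\mathcal A_y\to\hat\cO_{Y,y}$. Its kernel corresponds to a proper $G$-stable ideal of $k[G]$, so it is zero.

Let $L_E\subset\Omega$ be the fraction field of $\mathcal A_y$. It is generated over $L$ by the coordinates of the sections $\tilde m$, taken in bases defined over $\cO_{Y,y}$. The group $G(k)$ acts on $L_E$ over $L$ by $g(\tilde m)=\widetilde{gm}$.

Put $C=L_E\cap\hat K$. The same construction on $Y^{(2)}$ gives a field containing $p_1^*L_E$ and $p_2^*L_E$, on which $(g_1,g_2)\in G_2(k)$ acts compatibly with the action of $g_i$ on $p_i^*L_E$. For $c\in C$ we have $p_1^*c=p_2^*c$. Taking $(g_1,g_2)=(1,g)$, we see that $N(k)$ fixes $C$ pointwise.

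Next we show that
\begin{equation}\label{eq:disjoint}
L_E\cap L\hat K=LC.
\end{equation}
This is the usual argument on constants from Picard--Vessiot theory (cf.\ \cite{MvdP}). The operators $\partial_z^{(a)}$, $a\neq0$, preserve $L_E$. Their common kernel in $\Omega$ is $\hat K$, as one sees by embedding $\Omega$ into $\hat K((z_1))\cdots((z_e))$. Suppose that $\sum\lambda_ig_i=0$ is a shortest nontrivial relation with $g_i\in L_E$, with $g_1=1$, and with $\lambda_i\in\hat K$ linearly independent over $C$. Applying the $\partial_z^{(a)}$ shows that all $g_i$ lie in $C$, a contradiction. So $L_E$ and $\hat K$ are linearly disjoint over $C$.

Now write $h\in L_E\cap L\hat K$ as $\sum\lambda_il_i'/\sum\lambda_il_i$, with $l_i,l'_i\in LC$ and with $\lambda_i\in\hat K$ independent over $C$. Linear disjointness gives $hl_i=l_i'$ for all $i$. This proves \eqref{eq:disjoint}.

\smallskip
\emph{Step 2: the coordinates of $\tilde\ell$.} Let $h\in L_E$ be a ratio of two coordinates of $\tilde\ell$. We claim that $h^q\in L\hat K$ for some power $q$ of $p$. If $f$ is well compactified at $x$, then $h\in L\hat K$ by Lemma \ref{lem:lift}, since $L\hat K$ is the fraction field of the local ring of $Y_R$ at $y$.

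Otherwise, put $R'=\hat\cO_{X',x'}$ and $\hat K'=\Frac R'$, and choose $y'\in Y'(k)$ above $(y,x')$. By flatness we have inclusions $\hat\cO_{Y,y}\subset R'[[z]]\subset\hat\cO_{Y',y'}$. By \ref{F2}, Lemma \ref{lem:lift} applies to the pullbacks of $E'$ and $\mathcal L$ to $Y'$. It gives a sheaf $\mathcal K'$ on the integral scheme $Y'_{R'}$.

For $\gamma\in\Gamma$, the completions of $\mathcal K'$ and $\gamma^*\mathcal K'$ at $y'$ are both generated by the pullback of $\tilde\ell$. So $h$ is a $\Gamma$-invariant rational function on $Y'_{R'}$, and therefore $h^q\in L\hat K'$ for some $q$. As $R'$ is finite and free over $R$, we have $\Frac R'[[z]]=\Omega\otimes_{\hat K}\hat K'$. Hence $\Omega\cap L\hat K'=L\hat K$, and the claim follows.

By \eqref{eq:disjoint}, $h^q\in LC$. So $N(k)$ fixes $h^q$, and hence $h$. For $g\in N(k)$, the sections $\widetilde{g\ell}$ and $\tilde\ell$ are therefore proportional. Being horizontal, they are proportional over $k$. Thus $g\ell\in k\ell$.
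\end{proof}

\section{The homotopy sequence}\label{sec:homotopy}

We keep the notation of Section \ref{sec:fiber}.

\begin{Theorem}\label{thm:main}
Let $f:Y\to X$ be a surjective morphism of smooth varieties with geometrically integral generic fiber, and let $X^\circ$ be as in Theorem \ref{thm:normal}. Let $x\in X^\circ(k)$ and $y\in Y_x(k)$. Then the image of $\Pi(Y_x,y)$ in $\Pi^{\rs}(Y,y)$ is normal, and $\Pi^{\rs}(Y,y)\to\Pi^{\rs}(X,x)$ is faithfully flat. Moreover, the following are equivalent.
\begin{enumerate}
\item The sequence \eqref{eq:rs} is exact.
\item The sequence \eqref{eq:tame} is exact.
\item Every stratified module over $k(X)$ whose pullback extends to a regular singular bundle on $Y$ extends to a regular singular bundle on $X$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\mathcal C$ be the category of stratified modules over $k(X)$ whose pullback extends to a regular singular bundle on $Y$. Since $N$ does not change when $X$ is shrunk, Lemma \ref{lem:descent} shows that these modules extend to $X^{\sm}$. Pass to the limit over all $E$ in Theorem \ref{thm:normal}. We find that the image of $\Pi(Y_x,y)$ is normal, and that the quotient of $\Pi^{\rs}(Y,y)$ by it is the Tannaka group of $\mathcal C$.

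By \ref{F1} and \ref{F2}, the regular singular bundles on $X$ form a full subcategory of $\mathcal C$ that is closed under subquotients. This proves faithful flatness, and the equivalence of (a) and (c).

The maximal profinite quotient of $\Pi(Y_x,y)$ is $\pi_1(Y_x,y)$; see \cite{dS07}, and \cite{TZ} for singular $Y_x$. By \ref{F3}, the image of $\pi_1(Y_x,y)$ in $\pi_1^t(Y,y)$ is therefore normal, and the quotient classifies the objects of $\mathcal C$ with finite monodromy. So (b) says that (c) holds for modules with finite monodromy. By Theorem \ref{thm:reflect}, this is equivalent to (c).
\end{proof}

In the two cases named at the end of the Main Theorem, $f$ is well compactified at every point. So $X^\circ=X$, and the Main Theorem is proved.

\begin{Corollary}\label{cor:exact}
Assume in addition that $f$ is smooth at some point of every fiber. Then \eqref{eq:rs} is exact for all $x\in X^\circ(k)$ in each of the following cases.
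\begin{enumerate}
\item The generic fiber has a closed point whose separable degree over $k(X)$ is prime to $p$.
\item The variety $X$ has a good compactification $\overline X$, and for each boundary component $v$, the divisorial valuations of $k(Y)$ above $v$ detect wild ramification.
\end{enumerate}
Condition \textup{(b)} holds if $f$ extends to a morphism $\overline Y\to\overline X$ of good partial compactifications, with $\overline X$ proper, that is log smooth at some point above the generic point of each boundary component of $\overline X$.
\end{Corollary}
\begin{proof}
Since $X^{\sm}=X$, every $M\in\mathcal C$ extends to $X$. We must show that it is regular singular. In case (b), this follows from Proposition \ref{prop:detect} and \ref{F2}.

In case (a), let $K_1$ be the separable closure of $K$ in the residue field of the point. By \ref{F2} and Lemma \ref{lem:fields}(b), $M$ is regular singular at all divisorial valuations of $K_1$. As $[K_1:K]$ is prime to $p$, every divisorial valuation $v$ of $K$ has an extension to $K_1$ of local degree prime to $p$. This extension is tame, so $M$ is regular singular at $v$ by Lemma \ref{lem:fields}(b).

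By \cite[Cor.~3.5]{BK}, pullback along a log smooth morphism reflects regular singularity at the boundary components that it dominates. With Proposition \ref{prop:detect}, this gives the last assertion.
\end{proof}

This contains the main theorem of \cite{BK}. It also gives exactness for every proper log smooth morphism of good compactifications with geometrically connected fibers, where now $Y_x$ may be non-proper. Such a morphism is well compactified at all points of $X$. This is the analogue for $\Pi^{\rs}$ of Hoshi's theorem over the locus where the log structure of the base is trivial.

We turn to fixed partial compactifications.

\begin{Theorem}\label{thm:partial}
Let $\bar f:\overline Y\to\overline X$ extend $f$ to good partial compactifications. Assume that $X^{\sm}=X$, and that $Y^c=\bar f^{-1}(X)$ satisfies the conditions of Definition \ref{def:well} over all of $X$. The following are equivalent.
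\begin{enumerate}
\item For each boundary component $v$ of $\overline X$, the boundary components of $\overline Y$ that dominate $v$ detect wild ramification at $v$.
\item The sequence
\[\Pi(Y_x,y)\to\Pi^{\rs}((Y,\overline Y),y)\to\Pi^{\rs}((X,\overline X),x)\to1\]
is exact for all $x\in X(k)$ and $y\in Y_x(k)$, and the same holds after base change to any nonempty open subset of $\overline X$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Use the last assertion of Theorem \ref{thm:normal}, and argue as in the proof of Theorem \ref{thm:main}. The sequence is exact if and only if every stratified bundle on $X$ whose pullback is $(Y,\overline Y)$-regular singular is $(X,\overline X)$-regular singular. So (a) implies (b) by Proposition \ref{prop:detect}.

Suppose that (a) fails at $v$. Proposition \ref{prop:detect} gives a stratified module $M$ over $K$ that is not regular singular at $v$, but is so at all components dominating $v$. Shrink $\overline X$ around the generic point of $v$, so that $M$ is defined on $X$ and every boundary component of $\overline Y$ dominates either $v$ or $\overline X$. Then $f^*M$ is $(Y,\overline Y)$-regular singular, so (b) fails.
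\end{proof}

\begin{Remark}
Take $\overline X=X$ and $\overline Y=Y$. Then Theorem \ref{thm:partial} says that $\Pi(Y_x,y)\to\Pi(Y,y)\to\Pi(X,x)\to1$ is exact for every proper separable morphism of smooth varieties with geometrically connected fibers. This extends \cite{dS15} to non-projective morphisms and singular fibers.
\end{Remark}

\begin{Example}\label{ex:alpha}
Log smoothness is not necessary for exactness, even for smooth projective $f$. Let $C$ be a supersingular elliptic curve, and let $\alpha_p\subset C$ be the kernel of the relative Frobenius $C\to C'$. Let $\alpha_p$ also act on $\A^1=\Spec k[s]$ by translation. Then
\[f:Y=(C\times\A^1)/\alpha_p\longrightarrow X=\Spec k[u],\qquad u=s^p,\]
is a $C$-torsor, so it is smooth and projective. The image of $\{0\}\times\A^1$ gives a purely inseparable point of the generic fiber. So \eqref{eq:rs} is exact by Corollary \ref{cor:exact}(a).

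Locally on $C'$, the $\alpha_p$-torsor $C\to C'$ has the form $z^p=g$. The function $g$ is determined up to adding $p$-th powers, so $\omega=dg$ is a global regular form on $C'$. The function $z-s$ is invariant, so $g-u$ is a $p$-th power on $Y$. Hence $du$ is the pullback of $\omega$ along $Y\to C'$. With $t=1/u$ we get
\[dt/t=-t\,\omega\quad\text{on }Y.\]
As $C'$ is proper, $\omega$ is regular at every divisorial valuation of $k(Y)$. So $dt/t$ vanishes, as a logarithmic form, along every divisor above $t=0$. Therefore no extension of $f$ to a good partial compactification over $\mathbb P^1$ is log smooth at a point above $\infty$.
\end{Example}

\end{document}
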